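\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\partial}

\begin{document}

\title[Closed Ricci-flat manifolds]{Closed Ricci-flat manifolds with arbitrary fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every signature $(p,q)$ with $p,q\ge15$, each finitely presented group,
including the trivial one, is the fundamental group of a closed, geodesically
complete, Ricci-flat manifold with holonomy group $\SO_0(p,q)$. The metrics
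arise by compactifying, and then deforming, Riemann extensions of connections
with skew-symmetric Ricci tensor.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Our subject is the topology of manifolds $M$ such that
\begin{equation}\label{crf}
\begin{array}{l}
M\text{ is closed and carries a pseudo-Riemannian}\\
\text{metric }g\text{ whose Ricci tensor is identically zero.}
\end{array}
\end{equation}
For positive definite $g$ this is a very restrictive condition. Cheeger and
Gromoll \cite{cg} proved that $\pi_1M$ then has an Abelian subgroup of finite
index, Bochner \cite{bochner} showed that all Killing fields are parallel, and
the classical simply connected examples, due to Yau \cite{yau} and Joyce
\cite{joyce}, have special holonomy. In the indefinite case, a basic local
source of Ricci-flat metrics is the \emph{Riemann extension} of Patterson and
Walker \cite{pw}. It turns a torsion-free connection $\nabla$ on a manifold $B$
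into a neutral metric on $T^*B$, which is Ricci-flat precisely when $\nabla$ has
skew-symmetric Ricci tensor. For surfaces $B$ these metrics were studied by
Garc\'\i a-R\'\i o, Kupeli, V\'azquez-Abal and V\'azquez-Lorenzo \cite{gkvv} and
by Derdzinski \cite[Theorem 13.1]{der08}. Compactness is a severe constraint in
that setting. Derdzinski showed that the only closed surfaces admitting
connections with skew-symmetric Ricci tensor are the torus and the Klein bottle
\cite[Theorem 5.1]{der08}, and that the resulting four-dimensional metrics of
Petrov type III never occur on closed manifolds \cite[Theorem 9.3]{der11}; see
also \cite{bggv}. Indefinite metrics with (\ref{crf}) were found by Petean
\cite{petean} and Kamada \cite{kamada} on tori and Kodaira surfaces, and by
Fino, Pedersen, Poon and S\o rensen \cite{fpps} on Kodaira manifolds. Others
come from left-invariant metrics on Lie groups, such as those of Conti, del
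Barco and Rossi \cite{cdr} on nilpotent groups, or from products of Riemannian
examples in which some factors have their signs reversed. We know of no earlier
simply connected indefinite example other than these products, and of no earlier
answer to the question which groups $\pi_1M$ can occur.

Our main result, Theorem~\ref{group}, states that \emph{for any $p,q\ge15$ and
any finitely presented group $\Pi$ there exist closed, geodesically complete,
Ricci-flat manifolds of signature $(p,q)$, of infinitely many homotopy types,
with the fundamental group $\Pi$ and the holonomy group $\SO_0(p,q)$.} Since
$\Pi$ may be trivial, we obtain in particular closed simply connected Ricci-flat
manifolds with generic holonomy. If the claim about holonomy is dropped, six
minus signs in the signature suffice.

Sections~\ref{kcof}--\ref{torb} explain how Riemann extensions are compactified.
Each coframe on a manifold $B$ determines a connection whose Riemann extension
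descends to torus bundles over $B$. We add further torus directions, with a
variable flat metric, and compute the Ricci tensor of the result. As the
gradients of all functions on $B$ are null, the Einstein equation becomes an
underdetermined first-order equation for the metric of the added torus.

In Sections~\ref{solv} and~\ref{indx} we solve that equation on every closed
parallelizable manifold $B$. Thus, all principal torus bundles of sufficiently
high rank over $B$ satisfy (\ref{crf}).

The metrics obtained so far have a null parallel distribution. It is destroyed
in Sections~\ref{wave} and~\ref{holo} by inserting waves supported near a circle
in $B$, which leads to the holonomy group $\SO_0(p,q)$ without loss of
completeness (Theorem~\ref{mainb}). Section~\ref{fund} contains the topological
conclusions.

Several ingredients are classical. The curvature formula of Section~\ref{walk}
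combines that of Patterson and Walker \cite{pw} with the familiar Kaluza--Klein
expression for toral fibres; the simple form of the Ricci tensor of similar
Walker metrics was exploited, for another purpose, by Anderson, Leistner,
Lischewski and Nurowski \cite{alln}. The linear device in Appendix~A is due to
Nash \cite{nash}, and its use in indefinite signature goes back to Greene
\cite{greene} and to Gromov and Rokhlin \cite{gr}. Our bounds on $p$ and $q$ are
unlikely to be optimal, and the method says nothing about Riemannian or
Lorentzian metrics.

\section{Preliminaries}\label{prel}
Manifolds are connected, and all objects are of class $C^\infty$. The signature
$(p,q)$ consists of $p$ minuses and $q$ pluses, and $\SO_0(p,q)$ is the identity
component of $\mathrm{O}(p,q)$. We set $T^k=\R^k/\Z^k$. Repeated indices are
summed over, and juxtaposition of $1$-forms stands for their symmetric product.
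Two metrics, or two functions valued in nondegenerate symmetric matrices, are
\emph{homotopic} if they are joined by a continuous path of objects of the same
kind.

The curvature of a connection $\nabla$ is
$R(u,v)=\nabla_u\nabla_v-\nabla_v\nabla_u-\nabla_{[u,v]}$. A torsion-free
connection with the components $\Gamma^l_{jk}$ has the Ricci tensor $\rho$ given
by
\begin{equation}\label{ric}
\rho_{jk}=\p_l\Gamma^l_{jk}-\p_j\Gamma^l_{lk}+\Gamma^l_{ls}\Gamma^s_{jk}
-\Gamma^l_{js}\Gamma^s_{lk},
\end{equation}
and we write $\rho^*$ for the transpose of $\rho$. The Ricci tensor of a metric
is denoted by $\Ric$.

With a function $G$ valued in invertible matrices we associate the symmetric
$2$-tensor field
\begin{equation}\label{tau}
\tau(G)=\tfrac14\tr\,(G^{-1}dG\,G^{-1}dG).
\end{equation}
For block-diagonal $G$ it is the sum of the contributions of the blocks.

Given a pseudo-Euclidean space $V$, we identify $\so(V)$ with $\Lambda^2V$ by
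$(a\wedge b)x=\langle b,x\rangle a-\langle a,x\rangle b$. Then
\begin{equation}\label{brk}
[a\wedge\varepsilon,\,b\wedge\varepsilon']=-\langle\varepsilon,\varepsilon'\rangle\,a\wedge b
\quad\text{whenever}\quad
\langle a,b\rangle=\langle a,\varepsilon'\rangle=\langle b,\varepsilon\rangle=0.
\end{equation}
The elements of $\so(V)$ vanishing on a subspace $N$ form the subalgebra
$\Lambda^2N^\perp$. We call $N$ \emph{null} if $N\subset N^\perp$.

\begin{lem}\label{gener}
Let $N\ne\{0\}$ be a null subspace of $V$ with $N^\perp\ne N$. If a Lie
subalgebra $\h\subset\so(V)$ contains $\Lambda^2N_1^\perp$ for all $N_1$ in a
family of hyperplanes of $N$ having zero intersection, then $\h=\so(V)$.
\end{lem}
\begin{proof}
Write $V=N\oplus E\oplus N'$, where $N'$ is null and
$E=(N\oplus N')^\perp\ne\{0\}$. Each $N_1$ in the family equals $N\cap x^\perp$
for some $x\in N'$, and then $N_1^\perp=N^\perp\oplus\R x$. By our assumption,
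these $x$ span $N'$. Hence $\h$ contains $\Lambda^2N^\perp$ and
$N'\wedge N^\perp$. It also contains $\Lambda^2N'$, by (\ref{brk}) with
$a,b\in N'$ and a non-null vector $\varepsilon=\varepsilon'\in E$.
\end{proof}

\begin{rem}\label{holon}
We use three standard properties of the holonomy algebra $\h$ of a connection at
a point $o$; see \cite[Chapter II]{kn}. It is invariant under conjugation by the
holonomy group. It contains the holonomy algebra of any connected open set
containing $o$. Finally, it contains $PR_x(u,v)P^{-1}$, for any point $x$, any
vectors $u,v$ at $x$, and the parallel transport $P$ along any curve from $x$ to
$o$.
\end{rem}

\section{Killing coframes}\label{kcof}
A \emph{coframe} on an $n$-dimensional manifold $B$ is a system
$e=(e^1,\dots,e^n)$ of $1$-forms trivializing $T^*B$. There is a unique
torsion-free connection $\nabla$ for which every $e^i$ is a Killing form, that
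is, every $\nabla e^i$ is skew-symmetric. In fact, for $e^i=e^i_j\,dx^j$ this
requirement reads
\begin{equation}\label{kil}
2\,e^i_l\,\Gamma^l_{jk}=\p_je^i_k+\p_ke^i_j .
\end{equation}
We call $\nabla$ the \emph{connection of} $e$, and set
\begin{equation}\label{sig}
\sigma(e)=\rho+\rho^*,\quad\text{where $\rho$ is the Ricci tensor of $\nabla$.}
\end{equation}
On an open set where all $e^i$ are closed, $\nabla$ is flat and $\sigma(e)=0$.

By a \emph{straight solid torus} for $e$ we mean an open set $U\subset B$
identified with $D\times(\R/\Z)$, for an open ball $D\subset\R^{n-1}$, in such a
way that $e^1,\dots,e^n$ coincide on $U$, up to order, with the differentials
$dw^1,\dots,dw^{n-1},d\varphi$ of the standard coordinates.

\begin{lem}\label{cofra}
Every parallelizable manifold $B$ of dimension $n\ge3$ has a coframe which
admits a straight solid torus $U$, as well as a point not in $U$ at which the
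curvature operators of its connection act irreducibly on the tangent space.
\end{lem}
\begin{proof}
Suppose that a coframe defined near a compact set is homotopic there to the
restriction of a global coframe. Cutting off the time parameter of the homotopy,
we see that it agrees near the compact set with some global coframe.

As $\mathrm{GL}^+(n,\R)$ is connected, we may thus start from a coframe with
$e^j=dx^j$ on a coordinate ball $|x|<3$. Embed $\overline D\times(\R/\Z)$ in the
shell $1<|x|<3$, preserving the orientation, as a tubular neighborhood of a
circle. The Jacobian matrix of the embedding defines an element of
$\pi_1\mathrm{GL}^+(n,\R)=\Z_2$. This element changes when we precompose the
embedding with the map rotating the $(w^1,w^2)$-plane by the angle
$2\pi\varphi$, and so we may assume that it is trivial. Then
$(dw^1,\dots,dw^{n-1},d\varphi)$ is homotopic to $e$ near the solid torus.
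Changing $e$ within the shell, we make the interior $U$ of the solid torus
straight.

Finally, multiply $e$ by a positive function equal to $1$ outside the ball
$|x|<1$, and to $1+|x|^2$ near $x=0$. By (\ref{kil}),
$(1+|x|^2)\Gamma^l_{jk}=x^j\delta^l_k+x^k\delta^l_j$ near $x=0$. Hence
$R(\p_i,\p_j)\p_k=\delta_{ik}\p_j-\delta_{jk}\p_i$ at $x=0$, and these operators
span $\so(n)$.
\end{proof}

\section{The Ricci tensor of a Walker metric}\label{walk}
Consider coordinates $x^j,y^a,\xi_j$, where $j=1,\dots,n$ and $a=1,\dots,r$, and
the metric
\begin{equation}\label{met}
g=2\,d\xi_j\,dx^j+(\lambda_{jk}-2\xi_l\Gamma^l_{jk})\,dx^jdx^k
+2A_{aj}\,dy^adx^j+G_{ab}\,dy^ady^b .
\end{equation}
Here $\lambda_{jk},\Gamma^l_{jk},A_{aj},G_{ab}$ are functions of $x$ alone, the
$\Gamma^l_{jk}$ are the components of a torsion-free connection $\nabla$, and
the symmetric matrix $G=[G_{ab}]$ has a constant nonzero determinant. When
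$r=0$, formula (\ref{met}) is the Riemann extension of $\nabla$ with the
additional term $\lambda$, as in \cite{pw} and \cite[Section 13]{der08}.

\begin{lem}\label{ricci}
For the metric $g$ given by\/ {\rm(\ref{met})}, and the Ricci tensor $\rho$ of
$\nabla$,
\begin{enumerate}
\item[(a)] $\Ric=\rho+\rho^*-\tau(G)$, the right-hand side being pulled back
from the $x$-space,
\item[(b)] the distribution $N$ spanned by all $\p/\p\xi_j$ is null and
parallel, and the connection in $N$ is the pullback of the connection $\nabla$
in the cotangent bundle of the $x$-space, with $\p/\p\xi_j$ corresponding to
$dx^j$,
\item[(c)] the connection induced in $N^\perp\!/N$ has, in the frame formed by
the $\p/\p y^a$, the connection form $\frac12G^{-1}dG$.
\end{enumerate}
\end{lem}
\begin{proof}
The Euler--Lagrange equations of the energy with respect to $\xi$, $y$ and $x$,
solved in this order for the second derivatives, are
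\begin{equation}\label{geo}
\begin{array}{l}
\ddot x^l+\Gamma^l_{jk}\,\dot x^j\dot x^k=0,\\[3pt]
\ddot y^a+(G^{-1}\p_jG)^a_b\,\dot x^j\dot y^b+P^a_{jk}\,\dot x^j\dot x^k=0,\\[3pt]
\ddot\xi_i-2\Gamma^l_{ij}\,\dot x^j\dot\xi_l+\xi_sQ^s_{ijk}\,\dot x^j\dot x^k
+\Phi_i=0 .
\end{array}
\end{equation}
The $P^a_{jk}$ are functions of $x$, each $\Phi_i$ is a quadratic form in
$(\dot x,\dot y)$ with coefficients depending only on $x$, and
\[
Q^s_{ijk}=\p_i\Gamma^s_{jk}-\p_j\Gamma^s_{ik}-\p_k\Gamma^s_{ij}
+2\Gamma^s_{il}\Gamma^l_{jk}.
\]
From (\ref{geo}) we read off the Christoffel symbols $C^K_{IJ}$ of $g$, where
capital indices range over all the coordinates. Let $C_I$ be the matrix
$[C^K_{IL}]$, with the row index $K$ and the column index $L$. For the ordering
$x,y,\xi$ of the coordinates, every $C_I$ is block lower triangular. Its
diagonal blocks vanish unless $I$ refers to some $x^j$, and then they are
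\[
\Gamma_j,\qquad\tfrac12\,G^{-1}\p_jG,\qquad-\Gamma_j^{\,T},
\qquad\text{where }\Gamma_j=[\Gamma^l_{jk}].
\]
Since $N^\perp$ is spanned by the $\p/\p y^a$ and $\p/\p\xi_j$, this proves (b)
and (c).

The determinant of $g$ equals $\pm\det G$, so that it is constant, and
$C^K_{KJ}=0$. Thus, (\ref{ric}) gives $\Ric_{IJ}=\p_KC^K_{IJ}-\tr(C_IC_J)$. No
$C^K_{IJ}$ depends on $y$, and $\xi$ enters only through the term involving $Q$.
Consequently, both $\p_KC^K_{IJ}$ and $\tr(C_IC_J)$ vanish unless $I,J$ refer to
some $x^j,x^k$. In that case
\[
\p_KC^K_{IJ}=\p_l\Gamma^l_{jk}+Q^l_{ljk},\qquad
\tr(C_IC_J)=2\Gamma^l_{js}\Gamma^s_{lk}+\tau(G)_{jk}.
\]
The difference of these expressions is $\rho_{jk}+\rho_{kj}-\tau(G)_{jk}$, by
(\ref{ric}).
\end{proof}

\section{Metrics on torus bundles}\label{torb}
Let $\pi:M\to B$ be a principal $T^{n+r}$-bundle over a closed $n$-dimensional
manifold $B$ with a coframe $e$. Fix a connection in this bundle, and denote the
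components of the connection form by
$\theta_1,\dots,\theta_n,\eta^1,\dots,\eta^r$. Let $G$ be a function on $B$,
valued in symmetric $r\times r$ matrices of some signature $(s,t)$, with a
constant nonzero determinant. Omitting $\pi^*$ from the notation, we define a
$T^{n+r}$-invariant metric of signature $(n+s,n+t)$ on $M$ by
\begin{equation}\label{gtb}
g=2\,e^j\theta_j+G_{ab}\,\eta^a\eta^b .
\end{equation}
Let $X_j,Z_j,Y_a$ be the frame on $M$ dual to $e^j,\theta_j,\eta^a$. The $Z_j$
and $Y_a$ generate the torus action, so that they are commuting Killing fields,
and
\begin{equation}\label{dua}
g(Z_j,\,\cdot\,)=e^j,\qquad g(Y_a,\,\cdot\,)=G_{ab}\,\eta^b .
\end{equation}

\begin{thm}\label{tbund}
The metric\/ {\rm(\ref{gtb})} is geodesically complete, and
\begin{equation}\label{ein}
\Ric=\pi^*[\sigma(e)-\tau(G)].
\end{equation}
The distribution $N$ spanned by $Z_1,\dots,Z_n$ is null and parallel. Under the
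identification $N=\pi^*T^*B$ provided by\/ {\rm(\ref{dua})}, the connection in
$N$ is the pullback of the connection of $e$.
\end{thm}
\begin{proof}
In a local trivialization, with coordinates $x^j$ on $B$ and $z_j,y^a$ on the
torus, $\theta_j-dz_j$ and $\eta^a-dy^a$ are $1$-forms on $B$. Replace the $z_j$
by the coordinates $\xi_k=z_je^j_k$. By (\ref{kil}),
\[
e^j\,dz_j=(d\xi_k-z_j\,\p_le^j_k\,dx^l)\,dx^k
=d\xi_k\,dx^k-\xi_s\Gamma^s_{kl}\,dx^kdx^l .
\]
Hence $g$ has the form (\ref{met}), where $\nabla$ is the connection of $e$, and
all claims except completeness follow from Lemma~\ref{ricci}.

Let a geodesic have the velocity $\alpha^jX_j+\beta^aY_a+\gamma_jZ_j$. Inner
products of the velocity with Killing fields are constant. By (\ref{dua}),
$\alpha$ is therefore constant and $\beta$ is bounded. The geodesic equation
expresses $\dot\gamma$ as a quadratic form in $(\alpha,\beta,\gamma)$, with
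coefficients which are smooth, and hence bounded, functions on $M$. This form
has no terms quadratic in $\gamma$. Namely, the covariant derivative of $Z_j$
along $Z_i$ equals $-\frac12\operatorname{grad}g(Z_i,Z_j)=0$, the two fields
being commuting Killing fields. Thus, $|\dot\gamma|\le C(1+|\gamma|)$ for some
constant $C$. The velocity then stays in a compact subset of $TM$ on bounded
parameter intervals, and completeness follows.
\end{proof}

Note that the curvature of the bundle connection does not appear in
(\ref{ein}). This is why the topology of the bundle will be irrelevant.

\begin{ex}\label{sphere}
Left-invariant $1$-forms on the unit sphere $S^3$ are Killing forms for its
standard metric $h$. The connection of a left-invariant coframe $e$ is thus the
Levi-Civita connection of $h$, and $\sigma(e)=4h$. Identify $\R^4$ isometrically
with the hyperplane $f_1+\dots+f_5=0$ in $\R^5$, so that the $f_a$ become
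functions on $S^3$. For $G=\operatorname{diag}(\exp4f_1,\dots,\exp4f_5)$ we have
$\det G=1$ and $\tau(G)=4h$. Formula (\ref{gtb}) now gives a complete Ricci-flat
metric of signature $(3,8)$ on $S^3\times T^8$.
\end{ex}

\section{Solving the Einstein equation}\label{solv}
For $n\ge1$, let $m(n)$ be the least integer $m$ that can be written as
$m=m_1+m_2$, with positive integers $m_1,m_2$ such that
\begin{equation}\label{mon}
m_1m_2\ge n(n+5)/2 .
\end{equation}
For instance, $m(3)=7$, $m(4)=9$ and $m(5)=10$, while $m(n)\le2n$ if $n\ge5$.

\begin{lem}\label{presc}
Let $S$ be a symmetric $2$-tensor field on a closed $n$-dimensional manifold
$B$, and let $m=m(n)$. There exists a function $A:B\to\mathrm{SL}(m,\R)$ such
that
\begin{equation}\label{gaa}
G=\begin{bmatrix}0&A\\A^T&0\end{bmatrix}
\end{equation}
satisfies $\tau(G)=S$ and is homotopic to a constant. If $S$ vanishes on an open
set $U$, we may also require $G$ to be constant on any given compact subset of
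$U$.
\end{lem}
\begin{proof}
For functions $u$ and $v$ valued in $m_2\times m_1$ and, respectively,
$m_1\times m_2$ matrices, set
\[
A=A_-A_+,\qquad
A_-=\begin{bmatrix}\Id&0\\u&\Id\end{bmatrix},\qquad
A_+=\begin{bmatrix}\Id&v\\0&\Id\end{bmatrix}.
\]
Then $A^{-1}dA$ is conjugate, via $A_+$, to
\[
A_-^{-1}dA_-+dA_+\,A_+^{-1}=\begin{bmatrix}0&dv\\du&0\end{bmatrix},
\]
and so $\tr(A^{-1}dA\,A^{-1}dA)=2\tr(du\,dv)$. For $G$ given by (\ref{gaa}), the
matrix $G^{-1}dG$ is block-diagonal, with the blocks $(dA\,A^{-1})^T$ and
$A^{-1}dA$. Therefore
\[
\tau(G)=\tr(du\,dv).
\]
The right-hand side is the Euclidean inner product $\langle du,dv^T\rangle$ in
the space of $m_2\times m_1$ matrices. By (\ref{mon}) and Theorem~\ref{free} in
Appendix A, it equals $S$ for suitable $u,v$, with $v=0$ wherever $S=0$.
Multiplying $u$ and $v$ by a parameter in $[0,1]$, we get a homotopy between $G$
and a constant.

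If $S=0$ on $U$, then $v=0$ on $U$. Thus, $\tr(du\,dv)$ remains unchanged when
$u$ is multiplied by a function equal to $1$ near $B\smallsetminus U$ and to $0$
on the given compact set. On that set we then have $A=\Id$.
\end{proof}

The matrices (\ref{gaa}) have the signature $(m,m)$ and a constant determinant.
Adding a constant diagonal block to $G$ does not affect $\tau(G)$. Hence
Theorem~\ref{tbund} and Lemma~\ref{presc}, with $S=\sigma(e)$, give the
following result.

\begin{thm}\label{exist}
If $B$ is a closed parallelizable manifold of dimension $n$ and
$p,q\ge n+m(n)$, then every principal $T^{p+q-n}$-bundle over $B$ carries a
complete Ricci-flat metric of signature $(p,q)$, of the form\/
{\rm(\ref{gtb})}.
\end{thm}

For $p=q=n+m(n)$ these metrics are, locally, Riemann extensions. More precisely:

\begin{cor}\label{rexte}
Let $B$ be a closed parallelizable $n$-dimensional manifold, and let $m=m(n)$.
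Every principal $T^m$-bundle $B'$ over $B$ has a coframe whose connection has
skew-symmetric Ricci tensor. Consequently, every principal $T^{n+m}$-bundle over
$B'$ carries a complete Ricci-flat neutral metric which, locally, has the form\/
{\rm(\ref{met})} with $r=0$.
\end{cor}
\begin{proof}
View $M=B'\times T^{n+m}$ as a principal $T^{n+2m}$-bundle over $B$. Use the
connection form $(\theta,\eta',\eta'')$, where $(\theta,\eta')$ consists of the
standard $1$-forms on $T^{n+m}$ and $\eta''$ is a connection form on $B'$. With
$G$ as in (\ref{gaa}) and $\tau(G)=\sigma(e)$, the Ricci-flat metric (\ref{gtb})
equals $2e^j\theta_j+2\sum_a(A\eta'')^a\eta'^a$. This is again a metric of the
form (\ref{gtb}), now with $r=0$, the base $B'$, and the coframe
$e'=(e,A\eta'')$. By (\ref{ein}), $\sigma(e')=0$. The final clause follows from
Theorem~\ref{tbund} and its proof.
\end{proof}

\section{Metrics of small index}\label{indx}
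The number of minuses in the signature can be lowered at the cost of more
pluses. We use Nash's theorem \cite{nash}, according to which every closed
Riemannian $n$-manifold has a $C^\infty$ isometric embedding in the Euclidean
space of dimension $n(3n+11)/2$.

\begin{thm}\label{small}
The conclusion of Theorem\/~{\rm\ref{exist}} also holds if $p\ge n+1$ and
$q\ge3n(n+7)/2$.
\end{thm}
\begin{proof}
Fix a coframe $e$ and an immersion $(f_1,\dots,f_{2n}):B\to\R^{2n}$. For a
constant $c$, let $v:B\to\R^{4n}$ be the unit column vector with the components
$(2n)^{-1/2}\cos cf_j$ and $(2n)^{-1/2}\sin cf_j$. Then
$|dv|^2=(2n)^{-1}c^2\sum_jdf_j^2$. The reflection $G_1=\Id-2vv^T$ is a symmetric
matrix of signature $(1,4n-1)$, with the determinant $-1$. Also,
$G_1^{-1}dG_1=2(v\,dv^T-dv\,v^T)$, so that $\tau(G_1)=-2|dv|^2$.

For large $c$, the tensor field $4\sigma(e)+8|dv|^2$ is a Riemannian metric on
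$B$. Let $\nu=n(3n+11)/2$. By Nash's theorem, this metric equals
$\sum_ad\psi_a^2$ for some mapping $(\psi_0,\dots,\psi_\nu)$ from $B$ into the
hyperplane $\psi_0+\dots+\psi_\nu=0$ of $\R^{\nu+1}$. The matrix
$G_2=\operatorname{diag}(\exp\psi_0,\dots,\exp\psi_\nu)$ then has $\det G_2=1$
and $\tau(G_2)=\sigma(e)+2|dv|^2$.

The block-diagonal matrix $G$ formed by $G_1$ and $G_2$ thus satisfies
$\tau(G)=\sigma(e)$. The metric (\ref{gtb}) is Ricci-flat and has the signature
$(n+1,5n+\nu)$, where $5n+\nu=3n(n+7)/2$. Larger $p$ and $q$ are reached by
adding a constant block.
\end{proof}

\section{Waves with large holonomy}\label{wave}
Let $D\subset\R^d$ be an open ball, and let $W=\R^l$ carry an inner product
$\langle\,,\rangle$ with the matrix $F_0$. We assume that
\begin{equation}\label{dim}
d\ge2,\quad l\ge5,\quad\text{and $W$ contains a two-dimensional null subspace.}
\end{equation}
For a function $F$ on $D$, valued in nondegenerate symmetric $l\times l$
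matrices, consider the metric
\begin{equation}\label{gwf}
g_F=2\,dw^jdz_j+F_{ab}(w)\,dy^ady^b\quad\text{on}\quad D\times T^d\times T^l .
\end{equation}
When $\det F$ is constant, this is a special case of (\ref{met}). The fields
$Z_j=\p/\p z_j$ then are parallel, by Lemma~\ref{ricci}(b). We denote their span
by $N_0$.

\begin{lem}\label{waves}
Given\/ {\rm(\ref{dim})} and a closed ball $D_0\subset D$, there exists $F$ such
that
\begin{enumerate}
\item[(a)] $F=F_0$ outside $D_0$, and $F$ is homotopic to $F_0$ through
functions with this property,
\item[(b)] $\det F$ is constant and $\tau(F)=0$, so that $g_F$ is Ricci-flat,
\item[(c)] the holonomy algebra of $g_F$, at any point over
$D\smallsetminus D_0$, is $\Lambda^2N_0^\perp$.
\end{enumerate}
\end{lem}
\begin{proof}
We set $F=F_0(\Id+a)$, where $a$ is a function valued in
$\langle\,,\rangle$-self-adjoint endomorphisms of $W$. It will be supported in
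the interiors of finitely many disjoint closed balls, contained in the interior
of $D_0$. On each ball, the values of $a$ will be strictly triangular with
respect to a fixed flag in $W$. Then $\Id+ta$ is unipotent for all $t$, and
$F^{-1}dF=(\Id+a)^{-1}da$ is strictly triangular, which gives (a) and (b).

The complement of the balls is connected, as $d\ge2$, and the coordinate fields
are parallel over it. We use these fields to identify all tangent spaces with
one vector space, in which $N_0^\perp=N_0\oplus W$. The holonomy algebra $\h$ is
then the same at all points over the complement of the balls. Since the $Z_j$
are parallel, $\h\subset\Lambda^2N_0^\perp$. Below, $c$ is the center of the
ball in question, and $\chi$ is a function supported in the interior of the ball
and equal to $1$ near $c$.

\emph{Balls of the first kind.} Given $j$ and a null vector $\zeta\ne0$ in $W$,
let
\[
a=\chi\cdot(w^j-c^j)^2\,\langle\zeta,\cdot\,\rangle\,\zeta .
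\]
This is strictly triangular for the flag $\{0\}\subset\R\zeta\subset W$. Along
the hyperplane $w^j=c^j$, the metric agrees with $g_{F_0}$ to first order, and
its Christoffel symbols vanish. Parallel transport along a line in this
hyperplane, from $c$ to the outside of the ball, is therefore the identity. Over
$c$, the four-times covariant curvature tensor is the usual linear expression in
the second derivatives of the metric, and equals $\pm\,\omega\otimes\omega$ for
$\omega=dw^j\wedge\langle\zeta,dy\rangle$. As $dw^j=g_F(Z_j,\cdot\,)$,
Remark~\ref{holon} gives $Z_j\wedge\zeta\in\h$.

We use one such ball for each $j$ and each element $\zeta$ of a basis of $W$
consisting of null vectors. Then $\h\supset N_0\wedge W$ and, by (\ref{brk}),
$\h\supset\Lambda^2N_0$. In other words, $\h$ contains the kernel of the
homomorphism $\Lambda^2N_0^\perp\to\so(W)$ given by the action on
$N_0^\perp\!/N_0=W$.

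\emph{Balls of the second kind.} Let $\zeta_1,\zeta_2$ span a null plane
$L\subset W$. As $l\ge5$, there exists a non-null vector
$\varepsilon\in L^\perp$. Set
\[
a=\chi\cdot[(w^1-c^1)a_1+(w^2-c^2)a_2],\qquad
a_i=\langle\zeta_i,\cdot\,\rangle\,\varepsilon+\langle\varepsilon,\cdot\,\rangle\,\zeta_i .
\]
The $a_i$ are strictly triangular for the flag
$\{0\}\subset L\subset L+\R\varepsilon\subset W$, and
$[a_1,a_2]=\langle\varepsilon,\varepsilon\rangle\,\zeta_1\wedge\zeta_2$. By
Lemma~\ref{ricci}(c), the connection in $N_0^\perp\!/N_0$ has the connection
form $\frac12F^{-1}dF$. Its curvature, evaluated on
$\p/\p w^1,\p/\p w^2$, is $-\frac14[F^{-1}\p_1F,F^{-1}\p_2F]$. Over $c$ this
equals $-\frac14\langle\varepsilon,\varepsilon\rangle\,\zeta_1\wedge\zeta_2$.
The connection form annihilates $L$ throughout the ball. Parallel transport in
$N_0^\perp\!/N_0$ along a radius of the ball is thus an isometry of $W$ fixing
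$\zeta_1$ and $\zeta_2$. By Remark~\ref{holon}, the image of $\h$ in $\so(W)$
contains $\zeta_1\wedge\zeta_2$.

The bivectors $\zeta_1\wedge\zeta_2$ of all null planes span a nonzero
$\mathrm{O}(W)$-invariant subspace of $\so(W)$, that is, an ideal. Since
$\so(W)$ is simple for $l\ge5$, finitely many of them span $\so(W)$. Using one
ball for each of these, we see that $\h$ is mapped onto $\so(W)$, and (c)
follows.
\end{proof}

\section{Generic holonomy}\label{holo}
We now insert the metrics of Lemma~\ref{waves} in those of Section~\ref{torb}.
Let $g$ be given by (\ref{gtb}). We say that a straight solid torus $U$ is
\emph{admissible} if $G$ is constant on $U$ and the bundle connection is, over
$U$, the product connection of some trivialization. We then denote by
$N_U\subset N$ the hyperplane spanned by those $Z_j$ for which $e^j$ is one of
$dw^1,\dots,dw^{n-1}$.

\begin{lem}\label{inser}
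Let the metric\/ {\rm(\ref{gtb})} be Ricci-flat, with $n\ge3$, $r\ge3$ and
indefinite $G$, and let $U_1,\dots,U_\nu$ be pairwise disjoint admissible solid
tori. There exist compact solid tori $K_i\subset U_i$ and a complete,
$T^{n+r}$-invariant, Ricci-flat metric $\hat g$, homotopic to $g$, such that
\begin{enumerate}
\item[(a)] $\hat g=g$ over the connected set
$B_0=B\smallsetminus(K_1\cup\dots\cup K_\nu)$,
\item[(b)] the holonomy algebra of $\hat g$, at any point over
$U_i\smallsetminus K_i$, contains $\Lambda^2N_{U_i}^\perp$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $i$, and number the $e^j$ so that $e^n=d\varphi$ on
$U_i=D\times(\R/\Z)$. Over $U_i$,
\[
g=2\sum_{j<n}dw^jdz_j+[\,2\,d\varphi\,dz_n+G_{ab}\,dy^ady^b\,].
\]
Treating $\varphi,z_n,y^1,\dots,y^r$ as coordinates on one torus $T^l$, with
$l=r+2$, we recognize this as the metric $g_{F_0}$ of Section~\ref{wave}, where
$d=n-1$ and $N_0=N_{U_i}$. Conditions (\ref{dim}) hold. We replace $g_{F_0}$
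with the metric $g_F$ of Lemma~\ref{waves}, and set $K_i=D_0\times(\R/\Z)$.
Doing so for each $i$ we obtain $\hat g$. The set $B_0$ is connected, being the
complement of disjoint tubular neighborhoods of circles in dimension $n\ge3$.
Only completeness remains to be verified.

Let $c:[0,T)\to M$ be a geodesic of $\hat g$, with $T<\infty$. The numbers
$\hat g(\dot c,Z_j)$ are constant. Whenever $c$ lies over some $U_i$, the
derivatives $\dot w^j$ are among these numbers, so that they are uniformly
bounded. Hence there are $\delta\in(0,T)$ and compact sets $K_i'\subset U_i$ with
the following property: if $c(t)$ lies over $K_i$, then $c$ lies over $K_i'$ on
$[t,t+\delta]\cap[0,T)$. It follows that, near $T$, either $c$ stays over $B_0$
and is a geodesic of $g$, or it stays over some $K_i'$ and is a geodesic of
$g_F$.

The metric $g$ is complete by Theorem~\ref{tbund}. The same theorem applies to
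the extension of $g_F$ obtained by placing $D$ in a large flat torus and setting
$F=F_0$ outside $D$. In both cases $\dot c(t)$ has a limit in $TM$ as $t\to T$,
and so $c$ can be extended beyond $T$.
\end{proof}

\begin{rem}\label{orien}
Suppose that $G$ is homotopic to a constant. Then $g$ and $\hat g$ are homotopic
to a metric having constant components in the global frame $X_j,Z_j,Y_a$. They
are therefore space- and time-orientable, and their holonomy groups are
contained in $\SO_0(p,q)$.
\end{rem}

\begin{thm}\label{mainb}
Let $B$ be a closed parallelizable manifold of dimension $n\ge3$, and let
$p,q\ge n+m(n)$. Every principal $T^{p+q-n}$-bundle over $B$ carries an
invariant, geodesically complete, Ricci-flat metric of signature $(p,q)$ with
the holonomy group $\SO_0(p,q)$.
\end{thm}
\begin{proof}
Choose $e$ and $U$ as in Lemma~\ref{cofra}, and a thinner straight solid torus
$U_1$ with compact closure in $U$. Since $\sigma(e)=0$ on $U$,
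Lemma~\ref{presc} provides a function $G$ with $\tau(G)=\sigma(e)$ which is
constant on $U_1$ and homotopic to a constant. Adding a constant block, we make
its signature equal to $(p-n,q-n)$. The bundle is trivial over $U$, as
$H^2(U,\Z)=0$, and so it has a connection which is a product connection over
$U_1$. The metric (\ref{gtb}) is Ricci-flat, and $U_1$ is admissible. Let
$\hat g$ be the metric of Lemma~\ref{inser}, with $\nu=1$. Denote by $H$ and
$\h$ its holonomy group and algebra at a point $o$ over
$U_1\smallsetminus K_1$.

Let $H_0$ be the holonomy group at $\pi(o)$ of the connection of $e$, restricted
to $B_0$. We let it act on $T^*_{\pi(o)}B=N_o$. By Lemma~\ref{cofra} and
Remark~\ref{holon}, this action is irreducible. Every loop at $\pi(o)$ in $B_0$
lifts to a loop at $o$, the fibres being connected, and $\hat g=g$ along the
lift. Thus, by Theorem~\ref{tbund}, each $h\in H_0$ is the restriction to $N_o$
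of an element of $H$.

By Lemma~\ref{inser}(b) and Remark~\ref{holon}, $\h$ now contains
$\Lambda^2(hN_{U_1})^\perp$ for all $h\in H_0$. The intersection of the
hyperplanes $hN_{U_1}$ is a proper $H_0$-invariant subspace of $N_o$, and so it
is zero. Lemma~\ref{gener} gives $\h=\so(p,q)$. By Remark~\ref{orien},
$H=\SO_0(p,q)$.
\end{proof}

On tori, where the equation $\tau(G)=\sigma(e)$ has constant solutions, much
lower dimensions suffice.

\begin{thm}\label{tori}
If $p,q\ge4$ and $p+q\ge9$, the torus $T^{p+q}$ carries a complete Ricci-flat
metric of signature $(p,q)$ with the holonomy group $\SO_0(p,q)$.
\end{thm}
\begin{proof}
Take $B=T^3$ with its standard coframe, the product bundle and connection, and a
constant $G$ of signature $(p-3,q-3)$. The metric (\ref{gtb}) is flat, and the
frame $X_j,Z_j,Y_a$ is parallel. The circles $t\mapsto(t,0,\frac12)$,
$(\frac12,t,0)$ and $(0,\frac12,t)$ in $T^3$ have disjoint admissible
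neighborhoods $U_1,U_2,U_3$, and $N_{U_1}\cap N_{U_2}\cap N_{U_3}=\{0\}$. For
$\hat g$ as in Lemma~\ref{inser}, the frame is still parallel over $B_0$. The
holonomy algebra at a point over $B_0$ therefore contains all three algebras
$\Lambda^2N_{U_i}^\perp$. Our claim follows from Lemma~\ref{gener} and
Remark~\ref{orien}.
\end{proof}

\section{Fundamental groups}\label{fund}
A manifold $X$ is \emph{stably parallelizable} if $TX$ is stably trivial or,
equivalently, if $TX\oplus\R$ is trivial. Connected sums of closed stably
parallelizable manifolds have the same property \cite{km}. It is well known that
every finitely presented group is the fundamental group of a closed stably
parallelizable four-manifold. One may use the boundary of a smooth regular
neighborhood of a presentation $2$-complex embedded in $\R^5$.

\begin{lem}\label{topol}
Given a finitely presented group $\Pi$ and $k\ge1$, there exist principal
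$T^k$-bundles $M$ over closed parallelizable five-manifolds such that
$\pi_1M\cong\Pi$, with arbitrarily large second Betti numbers $b_2(M)$.
\end{lem}
\begin{proof}
Let $X$ be the connected sum of a closed stably parallelizable four-manifold
having the fundamental group $\Pi$ and $l\ge k+1$ copies of $S^2\times S^2$.
Then $X$ is stably parallelizable and $\pi_1X\cong\Pi$. The first $k+1$ summands
provide spheres $f_j:S^2\to X$ and classes $c_i\in H^2(X,\Z)$ with
$c_i(f_j)=\delta_{ij}$. Let $M$ be the principal $T^{k+1}$-bundle over $X$ with
the Chern classes $c_1,\dots,c_{k+1}$. In the exact sequence
\[
\pi_2X\to\pi_1T^{k+1}\to\pi_1M\to\pi_1X\to1
\]
the first arrow is, up to sign, the evaluation of the $c_i$. It is surjective,
and so $\pi_1M\cong\Pi$. The kernel of $H^2(X,\R)\to H^2(M,\R)$ is spanned by
the $c_i$, which gives $b_2(M)\ge2l-k-1$.

Finally, $M$ is a principal $T^k$-bundle over $B=M/T^k$, where $T^k$ is the
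product of the first $k$ circle factors. As $B$ is a principal circle bundle
over $X$, its tangent bundle is isomorphic to the pullback of $TX\oplus\R$, and
hence trivial.
\end{proof}

\begin{thm}\label{group}
Let $\Pi$ be a finitely presented group.
\begin{enumerate}
\item[(i)] For any $p,q\ge15$ there exist closed, geodesically complete,
Ricci-flat manifolds of signature $(p,q)$, of infinitely many homotopy types,
with the fundamental group $\Pi$ and the holonomy group $\SO_0(p,q)$.
\item[(ii)] The same is true, without the claim about holonomy, for any $p\ge6$
and $q\ge90$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Theorems~\ref{mainb} and~\ref{small}, with $n=5$, to the bundles of
Lemma~\ref{topol} for $k=p+q-5$. Note that $n+m(n)=15$ and $3n(n+7)/2=90$.
\end{proof}

In particular, in each dimension greater than or equal to $30$, closed simply
connected manifolds of infinitely many homotopy types carry complete Ricci-flat
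metrics with generic holonomy. These metrics are invariant under free torus
actions, so that Bochner's theorem fails for them as well.

\begin{cor}\label{stabl}
If $X$ is a closed stably parallelizable manifold, then $X\times T^k$ carries a
complete Ricci-flat metric with holonomy group of the form $\SO_0(p,q)$ for all
sufficiently large $k$. The bound on $k$ depends only on $\dim X$.
\end{cor}
\begin{proof}
The manifold $B=X\times T^3$ is parallelizable, and we may apply
Theorem~\ref{mainb} to product bundles over $B$.
\end{proof}

Corollary~\ref{stabl} covers all spheres, all closed orientable surfaces and
three-manifolds, and all closed hypersurfaces of Euclidean spaces.

\setcounter{section}{1}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{thm}{0}
\setcounter{equation}{0}
\section*{Appendix A. Free mappings}
The following fact, needed in Lemma~\ref{presc}, is classical
\cite{nash,greene,gr}. We include the short proof.

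\begin{thm}\label{free}
Let $B$ be a closed $n$-dimensional manifold, and let $d\ge n(n+5)/2$. There
exists $u:B\to\R^d$ such that every symmetric $2$-tensor field $S$ on $B$ equals
$\langle du,dv\rangle$ for some $v:B\to\R^d$ which vanishes wherever $S$ does.
\end{thm}
\begin{proof}
Call $u$ \emph{free} if the $n(n+3)/2$ vectors $\p_ju$ and $\p_j\p_ku$, with
$j\le k$, are linearly independent at every point. This condition, and the span
of these vectors, do not depend on the coordinates. The $2$-jets violating it
form a finite union of submanifolds of codimension at least $d-n(n+3)/2+1>n$. By
Thom's transversality theorem, a free mapping $u$ exists.

At each point there is a unique vector $v$ in the span just mentioned with
\begin{equation}\label{nas}
\langle v,\p_ju\rangle=0,\qquad\langle v,\p_j\p_ku\rangle=-S_{jk}.
\end{equation}
In view of the first equality, the second one is independent of the coordinates.
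Thus, $v$ is a well-defined smooth mapping, equal to zero wherever $S=0$.
Differentiating the first equality in (\ref{nas}) and using the second, we
obtain $\langle\p_ju,\p_kv\rangle=S_{jk}$.
\end{proof}

\end{document}
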